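\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=35truemm,bottom=30truemm,right=30truemm,left=30truemm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\stau}{\mathop{\mathrm{s\tau}\text{-}\mathsf{tilt}}\nolimits}
\newcommand{\fators}{\mathop{\mathsf{fa}\text{-}\mathsf{tors}}\nolimits}
\newcommand{\tors}{\mathop{\mathsf{tors}}\nolimits}
\newcommand{\tilt}{\mathop{\mathsf{tilt}}\nolimits}
\newcommand{\module}{\mathop{\mathsf{mod}}\nolimits}
\newcommand{\add}{\mathop{\mathsf{add}}\nolimits}
\newcommand{\Fac}{\mathop{\mathsf{Fac}}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
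\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ce}{\mathcal{C}_{\epsilon}}
\newcommand{\E}{\mathbb{E}}

\title[Torsion classes for algebras with radical square zero]
{A short proof of the classification of torsion classes for algebras with radical square zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional algebra with radical square zero.
Aoki proved that the torsion classes of $A$ with a given sign $\epsilon$ correspond to the faithful torsion classes of a hereditary algebra $A_\epsilon^!$, and that $\tau$-tilting pairs with sign $\epsilon$ correspond to tilting $A_\epsilon^!$-modules.
We give a short proof, which uses neither reflection functors nor a reduction to a factor algebra.
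Over any algebra, the torsion classes with sign $\epsilon$ are the orthogonal classes for the extension pairing on two-term complexes with sign $\epsilon$.
When the radical square is zero, these complexes can be read as $A_\epsilon^!$-modules, and both bijections follow.
\end{abstract}

\maketitle

\section{Introduction}

The functorially finite torsion classes of a finite dimensional algebra are parametrized by support $\tau$-tilting modules \cite{AIR}.
In order to reach the remaining ones as well, Aoki \cite{Ao} sorted torsion classes according to the simple modules they contain.
Let $A$ be a finite dimensional basic algebra with simple modules $S(1),\ldots,S(n)$.
His \emph{sign-decomposition} attaches to each $\epsilon\in\{\pm1\}^n$ the sets
\begin{itemize}
\item $\tors_\epsilon A$ of torsion classes $\T$ such that $S(i)\in\T$ exactly when $\epsilon(i)=1$, and
\item $\stau_\epsilon A$ of isomorphism classes of basic $\tau$-tilting pairs whose $g$-vector satisfies $\epsilon(i)g_i>0$ for all $i$.
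\end{itemize}

The purpose of this paper is to give a short proof of his main theorem, which refines the finiteness criterion of Adachi \cite{Ad}.
We write $\fators B$ for the set of faithful torsion classes of an algebra $B$, and $\tilt B$ for the set of isomorphism classes of basic tilting $B$-modules.

\begin{theorem}[{\cite[Theorem 1.1]{Ao}}; see Theorem \ref{main}]\label{intro}
Let $A$ be a finite dimensional basic algebra over a field, with radical square zero, and let $\epsilon\in\{\pm1\}^n$.
There are a hereditary algebra $A_\epsilon^!$ with radical square zero and an isomorphism of partially ordered sets
\[
\tors_\epsilon A\overset{\sim}{\longrightarrow}\fators A_\epsilon^!.
\]
It restricts to a bijection between the functorially finite members of the two sides, and so induces an isomorphism
\[
\stau_\epsilon A\overset{\sim}{\longrightarrow}\tilt A_\epsilon^!.
\]
\end{theorem}

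The proof in \cite{Ao} passes from $A$ to a hereditary factor algebra $A_\epsilon$, and then from $A_\epsilon$ to $A_\epsilon^!$ by reflection functors.
Each of the two steps is carried out once for torsion classes and once for $\tau$-tilting pairs, and the second requires checking closure under factor modules and extensions in both directions.
For two-term silting complexes, the first step was extended to arbitrary algebras in \cite[Theorem 4.23]{AHIKM}; see also \cite[Section 2.3]{AW}.

We use neither step.
Instead, we observe that both sides of Theorem \ref{intro} consist of the orthogonal classes for the same relation.
Consider the maps $T^{-1}\to T^0$ of projective $A$-modules such that $T^0$ involves only positive vertices and $T^{-1}$ only negative ones.
\begin{enumerate}
\item For \emph{every} algebra $A$, the members of $\tors_\epsilon A$ correspond to the orthogonal classes for the extension pairing $\E$ on these complexes (Theorem \ref{general}).
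\item If the radical square of $A$ is zero, then these complexes correspond to $A_\epsilon^!$-modules, and $\E$ vanishes exactly when $\Ext^1$ does (Proposition \ref{compare}).
\end{enumerate}
Over a hereditary algebra the $\Ext^1$-orthogonal classes are the faithful torsion classes, which gives the first isomorphism.
Restricting (2) to basic self-orthogonal objects with $n$ summands gives the second, together with the formula of \cite{Ao} for $g$-vectors.

Both statements have predecessors.
Statement (1) is an analog, for a single sign, of the bijection between torsion pairs and cotorsion pairs in the category of all two-term complexes.
That bijection is due to Pauksztello--Zvonareva \cite{PZ} in the functorially finite case and to Garcia \cite{Ga} in general, and Gupta \cite{Gu} extended it using the same duality as our Lemma \ref{duality}.
What we add is Lemma \ref{cover}, which shows that complexes of one sign suffice.
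The idea of (2) is due to Aoki: it appears in \cite[Section 3.4]{Ao} for hereditary $A$, where it is applied to tilting modules but not to general torsion classes.
None of the results of these four papers is used in our proofs.

Section \ref{prelim} collects standard facts.
Section \ref{sign} treats the sign-decomposition of an arbitrary algebra and proves (1).
Section \ref{rsz} proves (2) and Theorem \ref{intro}, and then recovers the comparison with $A_\epsilon$.

All algebras are finite dimensional and basic over an arbitrary field $k$, modules are finitely generated right modules, and $D:=\Hom_k(-,k)$.
The results quoted from \cite{AIR,ASS} are stated there for algebraically closed $k$; it is well known that their proofs are valid over any field.
For an algebra $A$ we denote by $J$ its radical, by $e_1,\ldots,e_n$ primitive orthogonal idempotents with sum $1$, and by $\nu:=D\Hom_A(-,A)$ the Nakayama functor.
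We put $\overline{M}:=M/MJ$, $P(i):=e_iA$ and $S(i):=\overline{P(i)}$.
The number of non-isomorphic indecomposable summands of $M$ is $|M|$.

\section{Preliminaries}\label{prelim}

\subsection{Torsion classes}
For a module or a class of modules $\X$, we write $\Fac\X$ for the class of factor modules of finite direct sums of members of $\X$, and we put
\[
\X^\perp:=\{M\mid\Hom(\X,M)=0\},\quad
{}^\perp\X:=\{M\mid\Hom(M,\X)=0\},\quad
\X^{\perp_1}:=\{M\mid\Ext^1(\X,M)=0\}.
\]
A \emph{torsion class} is a class of modules closed under factor modules and extensions; for example, ${}^\perp\X$ is one.
Every torsion class $\T$ satisfies $\T={}^\perp(\T^\perp)$, and each simple module lies in exactly one of $\T$ and $\T^\perp$.
We call $\T$ \emph{faithful} if it contains the injective modules, and \emph{functorially finite} if $\T=\Fac M$ for a module $M$.

\begin{lemma}\label{faithful}
The faithful torsion classes of a hereditary algebra $B$ are precisely the classes $\X^{\perp_1}$ with $\X\subseteq\module B$.
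\end{lemma}

\begin{proof}
The class $\X^{\perp_1}$ contains the injective modules and is closed under extensions. It is closed under factor modules because $\Ext^2_B=0$.
Conversely, let $\U$ be a faithful torsion class.
A module $Z\in\U^\perp$ has no non-zero injective summand, so $Z\cong\tau\tau^-Z$.
The Auslander--Reiten formula $\Hom_B(Y,\tau X)\cong D\Ext^1_B(X,Y)$ for hereditary algebras \cite[Corollary IV.2.14]{ASS} now gives
$\U={}^\perp(\U^\perp)=(\tau^-(\U^\perp))^{\perp_1}$.
\end{proof}

\subsection{Support $\tau$-tilting modules}
By a \emph{pair} $(M,Q)$ we mean an $A$-module $M$ together with a projective $A$-module $Q$.
It is \emph{$\tau$-rigid} if $\Hom_A(M,\tau M)=0=\Hom_A(Q,M)$, or equivalently $\Hom_A(M,\tau M\oplus\nu Q)=0$.
It is \emph{$\tau$-tilting} if in addition $|M|+|Q|=n$.
A module $X$ over a hereditary algebra $B$ is \emph{tilting} if $\Ext^1_B(X,X)=0$ and $|X|=|B|$.
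We need only the following from $\tau$-tilting theory.

\begin{proposition}[{\cite[Theorem 2.7, Corollaries 2.8 and 2.13]{AIR}, \cite[Theorem VI.2.5]{ASS}}]\label{air}
\leavevmode
\begin{enumerate}
\item The map $(M,Q)\mapsto\Fac M$ is a bijection from isomorphism classes of basic $\tau$-tilting pairs to functorially finite torsion classes, and $\Fac M={}^\perp(\tau M\oplus\nu Q)$ for such a pair.
\item The map $X\mapsto\Fac X$ is a bijection from $\tilt B$ to faithful functorially finite torsion classes, and $\Fac X=X^{\perp_1}$ for $X\in\tilt B$.
\end{enumerate}
\end{proposition}

The partial orders on $\tau$-tilting pairs and on tilting modules are defined by inclusion of these torsion classes.

\subsection{Two-term complexes}
A \emph{two-term complex} $T$ is a map $d_T\colon T^{-1}\to T^0$ of projective $A$-modules.
We consider complexes up to isomorphism, not up to homotopy.
As in \cite{AsI}, we attach to $T$ the two modules
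\[
C(T):=\Coker d_T,\qquad K(T):=\Ker(\nu d_T).
\]
The $i$-th entry of the \emph{$g$-vector} $g^T$ is the multiplicity of $P(i)$ in $T^0$ minus its multiplicity in $T^{-1}$.

We call $T$ \emph{minimal} if $\Image d_T\subseteq T^0J$.
For a pair $(M,Q)$, let $T_{(M,Q)}$ be the direct sum of a minimal projective presentation of $M$ and the complex $Q\to0$.
By the uniqueness of projective covers, this gives a bijection between isomorphism classes of pairs and of minimal complexes, which respects direct sums.
By definition $g^{(M,Q)}=g^{T_{(M,Q)}}$, and the definition of $\tau$ gives
\begin{equation}\label{pair}
C(T_{(M,Q)})=M,\qquad K(T_{(M,Q)})=\tau M\oplus\nu Q.
\end{equation}

For two-term complexes $T$ and $U$, let $\E(T,U)$ be the cokernel of
\begin{align*}
\eta_{T,U}\colon\Hom_A(T^{-1},U^{-1})\oplus\Hom_A(T^0,U^0)&\longrightarrow\Hom_A(T^{-1},U^0),\\
(h^{-1},h^0)&\longmapsto h^0d_T-d_Uh^{-1}.
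\end{align*}
This space and the next lemma are standard; see \cite{DF} and \cite[Proposition 2.4]{AIR}.

\begin{lemma}\label{duality}
For every $A$-module $M$ we have $\Hom_A(M,K(T))\cong D\Coker\Hom_A(d_T,M)$. In particular,
\[
\Hom_A(C(U),K(T))\cong D\E(T,U).
\]
\end{lemma}

\begin{proof}
The natural isomorphism $\Hom_A(M,\nu P)\cong D\Hom_A(P,M)$ for projective $P$ identifies $\Hom_A(M,\nu d_T)$ with $D\Hom_A(d_T,M)$. Taking kernels gives the first formula.
Since $T^i$ is projective, $\Hom_A(T^i,C(U))$ is the cokernel of $\Hom_A(T^i,d_U)$. Hence $\Coker\Hom_A(d_T,C(U))\cong\E(T,U)$.
\end{proof}

\section{Sign-decomposition via two-term complexes}\label{sign}

In this section $A$ is an arbitrary algebra. Fix $\epsilon\in\{\pm1\}^n$ and put
\[
e^\pm:=\sum_{\epsilon(i)=\pm1}e_i,\qquad P^\pm:=e^\pm A,\qquad S^\pm:=\overline{P^\pm}.
\]
Let $\Ce$ be the class of two-term complexes $T$ with $T^{-1}\in\add P^-$ and $T^0\in\add P^+$.
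They are all minimal, since $\Hom_A(P^-,S^+)=0$.
By an \emph{orthogonal class} in $\Ce$ we mean a class of the form
\[
\X^{\perp_1}:=\{U\in\Ce\mid\E(T,U)=0\text{ for all }T\in\X\},\qquad\X\subseteq\Ce.
\]
For a class $\T$ of $A$-modules, let $\Phi(\T):=\{U\in\Ce\mid C(U)\in\T\}$.
Lemma \ref{duality} says that
\begin{equation}\label{key}
\Phi({}^\perp K(\X))=\X^{\perp_1}\qquad\text{for every }\X\subseteq\Ce.
\end{equation}

\subsection{Torsion classes}

\begin{theorem}\label{general}
The map $\Phi$ is an isomorphism of partially ordered sets from $\tors_\epsilon A$ to the set of orthogonal classes in $\Ce$.
\end{theorem}

The proof rests on the following observation.

\begin{lemma}\label{cover}
Let $\T\in\tors_\epsilon A$.
\begin{enumerate}
\item Every $M\in\T$ is a factor module of $C(T)$ for some $T\in\Ce$ with $C(T)\in\T$.
\item Every $M\in\T^\perp$ is a submodule of $K(T)$ for some $T\in\Ce$ with $K(T)\in\T^\perp$.
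\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\overline M\in\T$, the projective cover $T^0\to M$ has $T^0\in\add P^+$. Let $L$ be its kernel.
Choose a map $d_T\colon T^{-1}\to T^0$ with $T^{-1}\in\add P^-$ whose image is the submodule $Le^-A$.
We obtain an exact sequence
\[
0\longrightarrow L/Le^-A\longrightarrow C(T)\longrightarrow M\longrightarrow0.
\]
The left term is annihilated by $e^-$, so all its composition factors lie in $\T$. Thus $C(T)\in\T$.

(2) Apply (1) to the module $DM$ and the torsion class $D(\T^\perp)\in\tors_{-\epsilon}A^{\rm op}$.
The complexes over $A^{\rm op}$ with sign $-\epsilon$ are the complexes $T^*:=\Hom_A(d_T,A)$ with $T\in\Ce$, and $DC(T^*)=K(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\T\in\tors_\epsilon A$ and $\X:=\{T\in\Ce\mid K(T)\in\T^\perp\}$.
Lemma \ref{cover}(2) gives $\T={}^\perp(\T^\perp)={}^\perp K(\X)$, so $\Phi(\T)$ is an orthogonal class by \eqref{key}.
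Lemma \ref{cover}(1) gives $\T=\Fac C(\Phi(\T))$.
Hence, for $\T,\T'\in\tors_\epsilon A$, we have $\T\subseteq\T'$ if and only if $\Phi(\T)\subseteq\Phi(\T')$.

For surjectivity, take any $\X\subseteq\Ce$ and consider the torsion class $\T:={}^\perp K(\X)\cap{}^\perp S^-$.
For $T\in\X$, the module $K(T)$ lies in $\nu T^{-1}$, whose socle belongs to $\add S^-$.
So $\T$ contains $S^+$ and no simple summand of $S^-$, that is, $\T\in\tors_\epsilon A$.
Since $C(U)\in{}^\perp S^-$ for every $U\in\Ce$, we get $\Phi(\T)=\X^{\perp_1}$ from \eqref{key}.
\end{proof}

\subsection{$\tau$-tilting pairs}
The three possible definitions of the sign of a $\tau$-tilting pair agree. This is known \cite[Section 3.1]{Ao}, and we include a direct argument.

\begin{proposition}\label{signs}
Let $(M,Q)$ be a basic $\tau$-tilting pair and $T:=T_{(M,Q)}$. Then
\[
(M,Q)\in\stau_\epsilon A\iff T\in\Ce\iff\Fac M\in\tors_\epsilon A.
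\]
When these conditions hold, $\Phi(\Fac M)=T^{\perp_1}$.
\end{proposition}

\begin{proof}
By Proposition \ref{air}(1) and \eqref{pair}, we have $\Fac M={}^\perp K(T)$.
Since $T$ is minimal, $\overline M\cong\overline{T^0}$ and $\Hom_A(d_T,S(i))=0$.
With Lemma \ref{duality}, this gives
\[
P(i)\in\add T^0\iff S(i)\in\Fac M={}^\perp K(T)\iff P(i)\notin\add T^{-1}.
\]
So $g^T_i$ is positive if these conditions hold and negative otherwise, which proves the equivalences.
The last assertion is \eqref{key}.
\end{proof}

\section{Torsion classes of algebras with radical square zero}\label{rsz}

We keep the notation of Section \ref{sign} and assume that $J^2=0$.
Since $A$ is basic, we have $A/J=F^+\times F^-$ with $F^\pm:=e^\pm(A/J)e^\pm$, and $N:=e^+Ae^-$ is contained in $J$.
As $J^2=0$, the space $N$ is an $F^+$-$F^-$-bimodule. The algebra of \cite{Ao} is
\[
B:=A_\epsilon^!:=\begin{pmatrix}F^-&DN\\0&F^+\end{pmatrix}.
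\]
Its radical $DN$ has square zero and is projective as a right $B$-module, so $B$ is hereditary.
We index the simple $B$-modules by $1,\ldots,n$ through $B/DN\cong A/J$, and write $c^X$ for the dimension vector (of composition multiplicities) of a $B$-module $X$.

\subsection{Two-term complexes as modules}

\begin{proposition}\label{compare}
There is an assignment $T\mapsto X_T$ from $\Ce$ to $\module B$ with the following properties.
\begin{enumerate}
\item It respects direct sums and induces a bijection on isomorphism classes.
\item $\E(T,U)=0$ if and only if $\Ext^1_B(X_T,X_U)=0$.
\item $g^T_i=\epsilon(i)\,c^{X_T}_i$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
A $B$-module $X$ consists of $F^\pm$-modules $X^\pm$ and an $F^+$-linear map $\mu_X\colon X^-\otimes_{F^-}DN\to X^+$ \cite[Section III.2]{ARS}.
The space $\Hom_B(X,Y)$ is the kernel of
\begin{align*}
\delta_{X,Y}\colon\Hom_{F^-}(X^-,Y^-)\oplus\Hom_{F^+}(X^+,Y^+)&\longrightarrow\Hom_{F^+}(X^-\otimes_{F^-}DN,Y^+),\\
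(a^-,a^+)&\longmapsto a^+\mu_X-\mu_Y(a^-\otimes1).
\end{align*}
Since $F^\pm$ are semisimple, the extensions of $X$ by $Y$ are given by the modules $Y^\pm\oplus X^\pm$ with structure map
$\left(\begin{smallmatrix}\mu_Y&h\\0&\mu_X\end{smallmatrix}\right)$, where $h$ is arbitrary.
The maps $\binom{a^\pm}{1}$ form a section exactly when $h=\delta_{X,Y}(a^-,a^+)$.
Thus $\Ext^1_B(X,Y)=0$ if and only if $\delta_{X,Y}$ is surjective, as is well known \cite{Ri}.

A semisimple algebra is symmetric \cite[\S16F]{La}, so we may fix a bimodule isomorphism $F^+\cong DF^+$.
It gives isomorphisms of $e^+Ae^+$-$e^-Ae^-$-bimodules
\[
\Hom_A(P^-,P^+)=N\cong\Hom_{F^+}(DN,DF^+)\cong\Hom_{F^+}(DN,F^+).
\]
Since $\overline{P^\pm}=F^\pm$, the composite extends by additivity to an isomorphism
\[
\theta\colon\Hom_A(P',P)\overset{\sim}{\longrightarrow}\Hom_{F^+}(\overline{P'}\otimes_{F^-}DN,\overline P),
\]
natural in $P'\in\add P^-$ and $P\in\add P^+$. Define
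\[
X_T^-:=\overline{T^{-1}},\qquad X_T^+:=\overline{T^0},\qquad\mu_{X_T}:=\theta(d_T).
\]
This respects direct sums and satisfies (3). By naturality,
\begin{equation}\label{square}
\theta\bigl(\eta_{T,U}(h^{-1},h^0)\bigr)=\delta_{X_T,X_U}\bigl(\overline{h^{-1}},\overline{h^0}\bigr).
\end{equation}

By the theory of projective covers, the functors $\overline{(-)}\colon\add P^\pm\to\module F^\pm$ are dense and full, and they reflect isomorphisms.
As $\theta$ is bijective, density shows that every $B$-module is isomorphic to some $X_T$.
By \eqref{square}, a pair $(h^{-1},h^0)$ is an isomorphism $T\to U$ if and only if its reduction is an isomorphism $X_T\to X_U$, and by fullness every pair $(a^-,a^+)$ is a reduction. This proves (1).
For the same reason $\theta$ maps $\Image\eta_{T,U}$ onto $\Image\delta_{X_T,X_U}$, which proves (2).
\end{proof}

\subsection{The main bijections}
Here is the precise form of Theorem \ref{intro}. Classes of modules are understood to be closed under isomorphisms.

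\begin{theorem}\label{main}
There are isomorphisms of partially ordered sets
\begin{align*}
\Psi\colon\tors_\epsilon A&\longrightarrow\fators A_\epsilon^!,&\T&\longmapsto\{X_T\mid T\in\Ce,\ C(T)\in\T\},\\
\psi\colon\stau_\epsilon A&\longrightarrow\tilt A_\epsilon^!,&(M,Q)&\longmapsto X_{T_{(M,Q)}}.
\end{align*}
For $(M,Q)\in\stau_\epsilon A$ they satisfy
\[
\Psi(\Fac M)=\Fac\psi(M,Q)\qquad\text{and}\qquad g_i^{(M,Q)}=\epsilon(i)\,c_i^{\psi(M,Q)}.
\]
Moreover, $\T\in\tors_\epsilon A$ is functorially finite if and only if $\Psi(\T)$ is.
\end{theorem}

\begin{proof}
By Proposition \ref{compare}, the assignment $T\mapsto X_T$ identifies the orthogonal classes in $\Ce$ with the classes $\X^{\perp_1}$ in $\module B$.
These are the faithful torsion classes by Lemma \ref{faithful}.
So $\Psi$ is an isomorphism by Theorem \ref{general}.

Next, $(M,Q)\mapsto X:=X_{T_{(M,Q)}}$ is a bijection, on isomorphism classes, from pairs with $T_{(M,Q)}\in\Ce$ to $B$-modules.
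It respects direct sums, so $(M,Q)$ is basic if and only if $X$ is, and $|M|+|Q|=|X|$.
By \eqref{pair}, Lemma \ref{duality} and Proposition \ref{compare}(2), the pair is $\tau$-rigid if and only if $\Ext^1_B(X,X)=0$.
In view of Proposition \ref{signs}, $\psi$ is therefore a well-defined bijection, and for $(M,Q)\in\stau_\epsilon A$ we have
\[
\Psi(\Fac M)=X^{\perp_1}=\Fac X,
\]
where the second equality is Proposition \ref{air}(2). In particular, $\psi$ is an isomorphism of partially ordered sets.
The formula for $g$-vectors is Proposition \ref{compare}(3).

Finally, by Propositions \ref{air} and \ref{signs}, the functorially finite classes on the two sides are the classes $\Fac M$ with $(M,Q)\in\stau_\epsilon A$ and the classes $\Fac X$ with $X\in\tilt B$. We have just seen that $\Psi$ matches them.
\end{proof}

\begin{example}
Let $A$ be the algebra with radical square zero of the cyclic quiver $1\to2\to3\to1$, and let $\epsilon=(1,-1,1)$.
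Then $B$ is the path algebra of $1\leftarrow2\quad3$. The indecomposable complexes in $\Ce$ are the following, where $B$-modules are shown by their composition series.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
T&0\to P(1)&P(2)\to P(1)&P(2)\to0&0\to P(3)\\\hline
C(T)&P(1)&S(1)&0&P(3)\\
X_T&1&\begin{smallmatrix}2\\1\end{smallmatrix}&2&3
\end{array}
\]
There are two faithful torsion classes of $B$, one containing all four modules and one omitting the first.
Hence $\tors_\epsilon A$ consists of $\Fac(P(1)\oplus P(3))$ and $\Fac(S(1)\oplus P(3))$.
\end{example}

\begin{remark}
The assumption $J^2=0$ was used only to make $N$ an $F^+$-$F^-$-bimodule, and for this $e^+J^2e^-=0$ is enough.
So Theorem \ref{main} holds for every algebra and every sign with $e^+J^2e^-=0$.
For instance, it applies to all signs of a weakly symmetric algebra with $J^3=0$, since there $e_iJ^2$ lies in the socle $S(i)$ of $P(i)$.
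\end{remark}

\subsection{Comparison with the factor algebra}
The intermediate isomorphisms of \cite[Section 4.1]{Ao} were not needed above, but they follow from Theorem \ref{main}.
Since $J^2=0$, the space $I:=e^+Je^++e^-J$ is an ideal of $A$. Put $A_\epsilon:=A/I$.

\begin{corollary}
The maps $\T\mapsto\T\cap\module A_\epsilon$ and $-\otimes_AA_\epsilon$ are isomorphisms of partially ordered sets
$\tors_\epsilon A\to\tors_\epsilon A_\epsilon$ and $\stau_\epsilon A\to\stau_\epsilon A_\epsilon$, and they commute with $\Psi$ and $\psi$.
\end{corollary}

\begin{proof}
The algebras $A$ and $A_\epsilon$ have the same $F^\pm$ and $N$, hence the same $B$, and $X_{T'}\cong X_T$ for $T\in\Ce$ and $T':=T\otimes_AA_\epsilon$.
By Theorem \ref{main} for both algebras, it suffices to check that the two maps commute with $\Psi$ and $\psi$.

We have $C(T')=C(T)/C(T)I$, and $C(T)I$ is annihilated by $e^-$ because $e^+Ie^-=0$.
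So $C(T)I$ lies in every $\T\in\tors_\epsilon A$, and $C(T)\in\T$ if and only if $C(T')\in\T$. This is the claim for $\Psi$.
By Proposition \ref{compare}(1), $T\mapsto T'$ preserves indecomposability, and $T^0=0$ if and only if $T'^0=0$.
Hence it sends $T_{(M,Q)}$ to the complex of the pair $(M\otimes_AA_\epsilon,Q\otimes_AA_\epsilon)$, which is the claim for $\psi$.
\end{proof}

\end{document}
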